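\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{{\overline z}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Rea}{\operatorname{Re}}

\title{{\sc Flowing to minimal surfaces:\\ a short proof of convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rupflin and Topping \cite{RT} that a noncollapsing Teichm\"uller harmonic map flow subconverges to a weakly conformal harmonic map with the same action on $\pi_1$ as the initial map. The central step is an $L^1$ Poincar\'e inequality for quadratic differentials, whose earlier proofs argue by contradiction along sequences of hyperbolic surfaces. We obtain it directly from Cauchy's formula and a single Poincar\'e series, with a numerical constant that depends on neither the metric nor the genus.
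\end{abstract}

\section{Introduction}

\subsection{Overview}

The Dirichlet energy of a map from a closed surface depends on both the map and the domain metric. A nonconstant map that is critical in both variables is harmonic and weakly conformal, and is therefore a branched minimal immersion \cite{GOR}. Rupflin and Topping \cite{RT} introduced a gradient flow that searches for such critical points, now called the Teichm\"uller harmonic map flow. Their main theorem says that the search succeeds whenever the domain does not collapse, although the limit may be constant.

That the limit is harmonic follows as in Struwe's work on the harmonic map flow \cite{Struwe}. The difficulty particular to this flow is conformality. One needs the Hopf differential to tend to zero, but the flow directly controls only its projection onto the holomorphic quadratic differentials. This projection is nonlocal and varies with the metric, and bubbling leaves no better than an $L^1$ bound on the Hopf differential itself.

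In \cite{RT} the gap is closed by an elliptic-Poincar\'e inequality, proved by contradiction. That proof requires an $L^1$ compactness lemma for $\dbar$, the convergence of a sequence of Fuchsian groups and of their fundamental polygons, and the convergence of the associated spaces of holomorphic quadratic differentials, which in turn rests on the Riemann--Roch theorem. The resulting constant depends on the genus and on the length of the shortest closed geodesic. The second dependence was removed in \cite{RT2} by a longer contradiction argument, based on the analysis of degenerating collars in \cite{RTZ}.

In this paper we replace all of these ingredients by one application of Cauchy's formula on the universal cover. The rest of the proof keeps the strategy of \cite{RT}, and we give it in full.

\subsection{The flow and its asymptotics}

Throughout, $M$ is a closed connected oriented surface of genus $\gamma\geq2$, and $\M$ is the set of smooth metrics on $M$ of curvature $-1$. For $g\in\M$ we write $\ell(g)$ for the length of the shortest closed geodesic. The target $(N,G)$ is a closed Riemannian manifold, embedded isometrically in some $\R^K$. A map $u:M\to N$ has energy and tension field
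$$E(u,g)=\frac12\int_M|du|_g^2\,d\mu_g,\qquad \tau_g(u)=\Delta_gu+A_g(u)(du,du),$$
where the term involving the second fundamental form $A$ of $N$ cancels the normal part of $\Delta_gu$.

Let $z=x+iy$ be a local complex coordinate, with $g=\rho^2|dz|^2$. For quadratic differentials $\Psi=\psi\,dz^2$ and $\Theta=\theta\,dz^2$ we use the coordinate-independent quantities
\begin{equation}\label{norms}
|\Psi|=\rho^{-2}|\psi|,\qquad |\dbar\Psi|=\rho^{-3}|\psi_\zbar|,\qquad
\langle\Psi,\Theta\rangle_{L^2}=\int_M\rho^{-2}\psi\,\overline\theta\,dx\,dy .
\end{equation}
These differ from the tensor norms in \cite{RT} only by numerical factors. Let $P_g$ be the $L^2$-orthogonal projection onto the holomorphic quadratic differentials. The Hopf differential of $u$ is $\Phi(u,g)=4\langle u_z,u_z\rangle dz^2$, with the inner product of $\R^K$ extended complex bilinearly. It satisfies
\begin{equation}\label{realhopf}
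\Rea\Phi(u,g)=2u^*G-|du|_g^2\,g,
\end{equation}
and vanishes exactly when $u$ is weakly conformal.

For a fixed $\eta>0$, the flow of \cite{RT} is
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\tau_g(u),\qquad
\frac{\partial g}{\partial t}=\frac{\eta^2}{4}\Rea P_g\Phi(u,g).
\end{equation}
Along a smooth solution, the first variation formula for $E$ gives
\begin{equation}\label{decay}
\frac{dE}{dt}=-\int_M\Big(\langle\tau_g(u),\partial_tu\rangle+\tfrac14\langle\Rea\Phi,\partial_tg\rangle\Big)d\mu_g
=-\|\tau_g(u)\|_{L^2}^2-\frac{\eta^2}{8}\|P_g\Phi\|_{L^2}^2 .
\end{equation}
The solutions to which the main theorem refers were constructed by Rupflin.

\begin{thm}[Rupflin \cite{Rupflin}]\label{existence}
Each pair $(u_0,g_0)\in C^\infty(M,N)\times\M$ is the initial value of a weak solution of \eqref{flow} on a maximal interval $[0,T)$, with nonincreasing energy. The solution is smooth except at finitely many times $T_k>0$. As $t\to T_k$, we have $g(t)\to g(T_k)\in\M$ smoothly, and $u(t)\to u(T_k)$ smoothly away from a finite subset of $M$. If $T<\infty$, then $\ell(g(t))\to0$ as $t\nearrow T$.
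\end{thm}

Two continuous maps $v_0,v_1:M\to N$ have the \emph{same action on $\pi_1$}, written $v_0\sim v_1$, if for one (equivalently, every) base point $q$ there is a path $\alpha$ from $v_0(q)$ to $v_1(q)$ such that $[\alpha^{-1}\cdot(v_0\circ c)\cdot\alpha]=[v_1\circ c]$ for all loops $c$ at $q$. Our aim is to prove the following.

\begin{thm}[Rupflin--Topping {\cite[Theorem 1.4]{RT}}]\label{asymptotics}
Suppose that the solution in Theorem \ref{existence} satisfies $\inf_t\ell(g(t))>0$, so that $T=\infty$. Then one can find times $t_j\to\infty$, orientation-preserving diffeomorphisms $f_j$ of $M$, a metric $\bar g\in\M$, a smooth weakly conformal harmonic map $\bar u:(M,\bar g)\to N$ and a finite set $S\subset M$ for which
\begin{enumerate}
\item[(i)] $f_j^*g(t_j)\to\bar g$ smoothly;
\item[(ii)] $u(t_j)\circ f_j\weakto\bar u$ weakly in $H^1(M)$;
\item[(iii)] $u(t_j)\circ f_j\to\bar u$ in $W^{1,p}_{loc}(M\setminus S)$ for every $p\in[1,\infty)$, and hence locally uniformly on $M\setminus S$;
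\item[(iv)] $\bar u\sim u_0$.
\end{enumerate}
\end{thm}

As in \cite{RT}, this recovers a classical existence theorem.

\begin{thm}[Schoen--Yau \cite{SY}, Sacks--Uhlenbeck \cite{SU2}]\label{minsurf}
Let $v:M\to N$ be a continuous map that sends every noncontractible simple closed curve to a noncontractible loop, as an incompressible map does. Then, for some conformal structure on $M$, there is a branched minimal immersion $\bar u\sim v$. If $\pi_2(N)=0$, then $\bar u$ is homotopic to $v$.
\end{thm}

In genus $0$ and $1$, the analogue of Theorem \ref{minsurf} is deferred in \cite{RT} to the harmonic map flow and to Ding--Li--Liu \cite{DLL} respectively, and we do not revisit those cases.

\begin{rmk}\label{quoted}
Beyond textbook material, our proof of Theorem \ref{asymptotics} quotes two results, both also used in \cite{RT}.
\begin{enumerate}
\item[(a)] \emph{Mumford compactness} (\cite{Mumford}, \cite[Appendix C]{Tromba}). If $g_j\in\M$ and $\inf_j\ell(g_j)>0$, then along a subsequence there are orientation-preserving diffeomorphisms $f_j$ such that $f_j^*g_j$ converges smoothly to a metric in $\M$.
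\item[(b)] \emph{Removal of singularities} (\cite[Theorem 3.6]{SU}). A smooth harmonic map of finite energy from a punctured disc to $N$ extends to a smooth harmonic map from the disc.
\end{enumerate}
Neither is needed to show that the Hopf differential tends to zero.
\end{rmk}

The new argument is in Section \ref{poincare}. In Section \ref{asymp} we deduce Theorem \ref{asymptotics}, and in Section \ref{SYproof} we apply it to prove Theorem \ref{minsurf}.

\section{The elliptic-Poincar\'e inequality from Cauchy's formula}\label{poincare}

Cauchy's formula expresses the value of a function at the centre of a disc as an average of the function plus an integral of its $\dbar$-derivative. We use the whole universal cover as the disc, and choose a weight that turns the average into an inner product with a holomorphic quadratic differential on $M$.

\begin{lemma}\label{Plemma}
For every $g\in\M$ and every $C^1$ quadratic differential $\Psi$ on $(M,g)$,
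$$\|\Psi-P_g\Psi\|_{L^1}\leq4\,\|\dbar\Psi\|_{L^1}.$$
\end{lemma}

\begin{proof}
Subtracting $P_g\Psi$ does not change $\dbar\Psi$, so we may assume that $P_g\Psi=0$. Give the unit disc $D$ the metric $\rho^2|dz|^2$, where $\rho=2/(1-|z|^2)$. Fix $q\in M$, and let $\varphi:D\to M$ be a holomorphic, locally isometric covering with $\varphi(0)=q$. Let $\Gamma$ be its deck group and $F$ a fundamental domain. Write $\varphi^*\Psi=\psi\,dz^2$. Since $M$ is compact, $\rho^{-2}\psi$ and $\rho^{-3}\psi_\zbar$ are bounded on $D$.

We first show that a weighted average of $\psi$ vanishes. Consider the Poincar\'e series
$$\Theta=\sum_{\sigma\in\Gamma}\sigma^*(dz^2)=\sum_{\sigma\in\Gamma}(\sigma')^2\,dz^2 .$$
If $U\subset D$ has disjoint translates, then $\sum_\sigma\int_U|\sigma'|^2dx\,dy$ is their total Euclidean area, which is at most $\pi$. Taking $U$ to be a small disc and using the mean value property, we see that the series converges absolutely and locally uniformly. Its sum is $\Gamma$-invariant, so it defines a holomorphic quadratic differential on $M$. Taking $U=F$ shows that we may compute $\langle\Psi,\Theta\rangle_{L^2}$ term by term. Because $\psi=(\psi\circ\sigma)(\sigma')^2$ and $\rho=(\rho\circ\sigma)|\sigma'|$, this gives
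\begin{equation}\label{mean}
0=\langle\Psi,\Theta\rangle_{L^2}
=\sum_{\sigma\in\Gamma}\int_F\big((\rho^{-2}\psi)\circ\sigma\big)\,|\sigma'|^2\,dx\,dy
=\int_D\rho^{-2}\psi\,dx\,dy .
\end{equation}

Next, the function $w=\rho^{-3}\psi$ tends to zero uniformly at $\partial D$. Since $(\rho^{-1})_\zbar=-z/2$, we have
$$w_\zbar=\rho^{-3}\psi_\zbar-\tfrac32\,z\,\rho^{-2}\psi ,$$
which is bounded. Apply the Cauchy--Pompeiu formula to $w$ on $\{|z|<r\}$ and let $r\nearrow1$. The boundary term disappears, and by \eqref{mean} we are left with
$$w(0)=-\frac1\pi\int_D\frac{w_\zbar}{z}\,dx\,dy=-\frac1\pi\int_D\frac{\rho^{-3}\psi_\zbar}{z}\,dx\,dy .$$

Now $|\Psi|(q)=2|w(0)|$, and in polar coordinates $dx\,dy/|z|=dr\,d\vartheta$. Moreover $\varphi(re^{i\vartheta})=\exp_q(s_r\xi)$, where $s_r=2\operatorname{artanh}r$ and $\xi$ runs at unit speed around the unit circle $S_qM\subset T_qM$ as $\vartheta$ varies. Therefore
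\begin{equation}\label{pointwise}
|\Psi|(q)\leq\frac2\pi\int_0^1\!\int_{S_qM}|\dbar\Psi|\big(\exp_q(s_r\xi)\big)\,d\xi\,dr .
\end{equation}
Finally we integrate over $q\in M$. The geodesic flow preserves the Liouville measure $d\xi\,d\mu_g(q)$, so for each $r$ the inner integral contributes exactly $2\pi\|\dbar\Psi\|_{L^1}$. This proves the lemma.
\end{proof}

\begin{rmk}
The ingredients of this proof are classical. The series $\Theta$ is due to Poincar\'e \cite{Poincare}, and the unfolding in \eqref{mean} is standard for automorphic forms; see for example Bers \cite{Bers}. Cauchy's formula with a power of $1-|z|^2$ as weight is the simplest case of the formulae of Charpentier \cite{Charpentier} and Berndtsson--Andersson \cite{BA}. Our contribution is to observe that together they give both \cite[Lemma 2.1]{RT} for hyperbolic surfaces and its uniform version \cite[Theorem 1.1]{RT2}. In the latter the constant is allowed to depend on the genus, and we know of no earlier statement without that dependence.
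\end{rmk}

For the Hopf differential $\Phi=\phi\,dz^2$ of a smooth map, we have
$$\phi_\zbar=8\langle u_{z\zbar},u_z\rangle=2\rho^2\langle\tau_g(u),u_z\rangle$$
because $u_x$ and $u_y$ are tangent to $N$. As $|u_z|=\frac12\rho|du|_g$, it follows that $|\dbar\Phi|\leq|\tau_g(u)|\,|du|_g$. The area of $(M,g)$ is $4\pi(\gamma-1)$, so Lemma \ref{Plemma} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{hopfest}
\|\Phi(u,g)\|_{L^1}\leq\sqrt{4\pi(\gamma-1)}\;\|P_g\Phi(u,g)\|_{L^2}+4\sqrt{2E(u,g)}\;\|\tau_g(u)\|_{L^2}.
\end{equation}

\section{Convergence of noncollapsing flows}\label{asymp}

We need the usual compactness of almost harmonic maps. The argument is Struwe's \cite{Struwe}. Carrying it out on $(M,g_j)$ itself avoids the varying isothermal charts of \cite{RT}.

\begin{lemma}\label{compactness}
Let $g_j\to\bar g$ smoothly in $\M$, and let $u_j:M\to N$ be smooth maps with $E(u_j,g_j)$ bounded and $\|\tau_{g_j}(u_j)\|_{L^2}\to0$. Then there are a finite set $S$ and a smooth harmonic map $\bar u:(M,\bar g)\to N$ such that a subsequence of $u_j$ converges to $\bar u$ weakly in $H^1(M)$, and strongly in $W^{1,p}_{loc}(M\setminus S)$ for all $p<\infty$.
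\end{lemma}

\begin{proof}
All norms and derivatives are taken with respect to $g_j$. For smooth functions $h$ on $M$, Bochner's formula gives $\|\nabla^2h\|_{L^2}^2=\|\Delta h\|_{L^2}^2+\|dh\|_{L^2}^2$. Since the metrics converge and $N$ is compact, there is also a constant $C$, independent of $j$, for which
$$\|h\|_{L^2}\leq C\big(\|dh\|_{L^1}+\|h\|_{L^1}\big),\qquad
|\Delta u_j|\leq|\tau_{g_j}(u_j)|+C|du_j|^2 .$$
Let $\chi\geq0$ be a smooth cut-off function supported in an open set $U$. Write $O(1)$ for terms that may depend on $\chi$ but are bounded in $j$. These include all terms below in which a derivative falls on $\chi$, because the maps $u_j$ are uniformly bounded and have bounded energy. Applying Bochner's formula to $\chi u_j$, and then the Sobolev inequality to $\chi|du_j|^2$, we find that
\begin{align*}
\|\chi\nabla^2u_j\|_{L^2}
&\leq\|\chi\Delta u_j\|_{L^2}+O(1)
\leq C\big\|\chi|du_j|^2\big\|_{L^2}+O(1)\\
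&\leq2C^2\|du_j\|_{L^2(U)}\,\|\chi\nabla^2u_j\|_{L^2}+O(1).
\end{align*}
Thus $\|\chi\nabla^2u_j\|_{L^2}$ is bounded whenever $\limsup_j\|du_j\|_{L^2(U)}^2<\varepsilon:=(4C^2)^{-2}$.

Pass to a subsequence along which $u_j\weakto\bar u$ in $H^1$ and the measures $|du_j|^2d\mu_{g_j}$ converge weakly to a finite measure $\nu$. The set $S=\{q:\nu(\{q\})\geq\varepsilon\}$ is finite, and every other point has a closed neighbourhood of $\nu$-measure less than $\varepsilon$. Hence $u_j$ is bounded in $W^{2,2}_{loc}(M\setminus S)$. By Rellich's theorem, $u_j\to\bar u$ in $W^{1,p}_{loc}(M\setminus S)$ for all $p<\infty$.

Letting $j\to\infty$ in the formula for $\tau_{g_j}(u_j)$ gives $\Delta_{\bar g}\bar u=-A_{\bar g}(\bar u)(d\bar u,d\bar u)$ on $M\setminus S$. The right-hand side lies in $L^p_{loc}$ for all $p<\infty$, so $\bar u$ is smooth there by linear elliptic regularity. As $\bar u$ has finite energy, Remark \ref{quoted}(b) extends it across $S$.
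\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotics}]
After the last singular time, \eqref{decay} holds and $E\geq0$. We can therefore choose nonsingular times $t_j\to\infty$ along which $\|\tau_g(u)\|_{L^2}$ and $\|P_g\Phi\|_{L^2}$ tend to zero. By \eqref{hopfest}, so does $\|\Phi\|_{L^1}$.

Along a subsequence, Mumford's theorem provides $f_j$ such that $g_j:=f_j^*g(t_j)$ converges smoothly to some $\bar g\in\M$. Put $u_j:=u(t_j)\circ f_j$. Pulling back changes neither the energy nor the norms above, so Lemma \ref{compactness} provides $S$ and a harmonic map $\bar u$ satisfying (i)--(iii). By \eqref{realhopf}, the tensors $\Rea\Phi(u_j,g_j)$ converge to $\Rea\Phi(\bar u,\bar g)$ in $L^1_{loc}(M\setminus S)$. They also tend to zero in $L^1$, so the smooth map $\bar u$ is weakly conformal.

It remains to arrange (iv), which we do as in \cite{RT}. Let $B\subset M$ be a bouquet of $2\gamma$ loops whose complement is an open disc. It can be chosen to avoid any given finite set. Since its loops generate $\pi_1(M)$, continuous maps $v_0,v_1:M\to N$ satisfy
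\begin{equation}\label{bouquet}
v_0\sim v_1\quad\Longleftrightarrow\quad v_0|_B\text{ and }v_1|_B\text{ are homotopic},
\end{equation}
the path $\alpha$ being the track of the vertex of $B$ under the homotopy.

If $B$ avoids the finitely many points at which the flow becomes singular, then $u$ is continuous on $B\times[0,\infty)$. Hence $u(t)\sim u_0$ for all nonsingular $t$. If instead $B$ avoids $S$, then $u_j\to\bar u$ uniformly on $B$. Hence $\bar u\sim u_J=u(t_J)\circ f_J$ for some $J$. The relation $\sim$ is preserved by precomposition, so
$$\bar u\circ f_J^{-1}\sim u(t_J)\sim u_0 .$$
Now replace $f_j$, $\bar g$, $\bar u$ and $S$ by $f_j\circ f_J^{-1}$, $(f_J^{-1})^*\bar g$, $\bar u\circ f_J^{-1}$ and $f_J(S)$. This gives (iv). The other conclusions persist, because we have only pulled back by one fixed orientation-preserving diffeomorphism.
\end{proof}

\subsection{Incompressible maps: the proof of Theorem \ref{minsurf}}\label{SYproof}

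The argument here is that of \cite{SY,RT}. It uses the collar lemma \cite{Randol}: a simple closed geodesic of length $\ell$ in $(M,g)$ is the central circle of an embedded annulus conformal to $(-X(\ell),X(\ell))\times S^1$, where
$$X(\ell)=\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).$$
In particular $X(\ell)\to\infty$ as $\ell\to0$.

Start the flow from any $g_0\in\M$ and a smooth map $u_0$ homotopic to $v$. At a nonsingular time $t<T$ we have $u(t)\sim v$, by \eqref{bouquet} as above. The shortest closed geodesic of $g(t)$ is simple and noncontractible. Thus $u(t)$ sends each circle $\{s\}\times S^1$ of its collar to a noncontractible loop, whose length is at least the injectivity radius $\iota>0$ of $N$. Conformal invariance of the energy and the Cauchy--Schwarz inequality give, with $X=X(\ell(g(t)))$,
$$E(u_0,g_0)\geq\frac12\int_{-X}^{X}\int_{S^1}|u_\vartheta|^2\,d\vartheta\,ds\geq\frac{\iota^2}{2\pi}X .$$
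So $\ell(g(t))$ has a positive lower bound, which holds at the singular times too by the continuity of $g$.

Theorem \ref{asymptotics} now provides a weakly conformal harmonic map $\bar u\sim v$. Its action on $\pi_1$ is nontrivial, so it is nonconstant and hence a branched minimal immersion \cite{GOR}. Finally, by \eqref{bouquet}, the maps $v$ and $\bar u$ are homotopic on $B$. The space $M\times[0,1]$ is obtained from $(M\times\{0,1\})\cup(B\times[0,1])$ by attaching a single $3$-cell, so if $\pi_2(N)=0$ the homotopy extends to all of $M$. \qed

\end{document}
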